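\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\hsigma}{\hat{\sigma}}
\newcommand{\hbeta}{\hat{\beta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The truncated $t$ law of selective inference via two rescalings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tian, Loftus and Taylor showed that under quasi-affine constraints, such as those produced by the square-root LASSO, the usual $T$-statistic has a truncated $T$ law given the nuisance statistics. Their argument starts from Student's theorem and from the independence of the $T$-statistic and the nuisance statistics. We give a self-contained proof that uses neither fact. Two rescalings turn the constrained Gaussian density into the stated law, and Student's density appears as their Jacobian. The same calculation handles the inactive constraints of the square-root LASSO, spherically symmetric errors and groups of coefficients.
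\end{abstract}

\noindent\textbf{AMS subject classifications:} Primary 62F03, 62E15; secondary 62J07.

\noindent\textbf{Keywords:} selective inference, square-root lasso, truncated $t$ distribution, unknown variance.

\section{Introduction}
\label{sec:intro}

A $T$-statistic loses its classical null distribution once the data have been used to choose the regression model. Suppose that, after seeing $y\in\real^n$ and $X\in\real^{n\times p}$, we have picked a set $E$ of columns and wish to test a coefficient in
\begin{equation}
\label{eq:model}
y=X_E\beta_E+\epsilon,\qquad \epsilon\sim N(0,\sigma^2I).
\end{equation}
Selective inference refers the test statistic to its law given that choice \citep{fithian}.

For known $\sigma$ and an affine selection event, the relevant law is a truncated Gaussian \citep{lee}. The main theorem of \citet{tian} is the counterpart for unknown $\sigma$, where the law is a truncated $T$. It is Theorem 4 of the arXiv version of their paper, which is the version we refer to throughout.

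We prove that theorem by one density calculation. Beyond the definition of a conditional law, it needs only Fubini's theorem and the fact that a dilation by $c>0$ multiplies $d$-dimensional volume by $c^d$.

\subsection{The square-root LASSO and quasi-affine constraints}

The motivating selection procedure is the square-root LASSO of \citet{belloni}, which for a fixed $\lambda>0$ solves
\begin{equation}
\label{eq:sqrt}
\min_{\beta\in\real^p}\ \|y-X\beta\|+\lambda\|\beta\|_1 .
\end{equation}
Here and below $\|\cdot\|$ is the Euclidean norm. Prescribing the signs of the selected coefficients leads to inequalities
\begin{equation}
\label{eq:quasi}
Cy\le \hsigma_P(y)\,b,\qquad \hsigma_P(y)=\frac{\|(I-P)y\|}{\sqrt d},\qquad d=\Tr(I-P),
\end{equation}
where $P$ is an orthogonal projection and vector inequalities are read row by row. \citet{tian} call these constraints \emph{quasi-affine}. Their theorem concerns such constraints in general, whatever procedure produced them.

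\subsection{Selective inference with unknown variance}

The derivations we know of first establish a null law and an independence property without selection, and then condition on the selection event. \citet{tian} take both unconditional facts as known. The independence is usually obtained from completeness and the theorem of \citet{basu}, or from the uniform law of a Gaussian direction. \citet[Appendix C.4]{sengupta} write out a proof of the second kind. The truncated $\chi$ and $F$ laws of \citet{loftus} follow the same plan, with an appeal to Basu's theorem. \citet{yun} obtain a truncated $F$ law after clustering, and \citet{chen} extend it using the uniform law of the polar factor of a Gaussian matrix.

We work with the constrained density from the start, so there is no unconditional stage. The substitutions themselves are classical. The first is the one used in textbooks to derive Student's density from a normal and an independent $\chi^2$ variable \citep[Section 3.6]{hogg}. The second is a vector version of the rescaling that evaluates the gamma integral in that derivation. Our observation is that, if both are applied to the residual vector and the integration is left undone, the resulting formula is already the selective theorem. The algebra that rewrites the constraints is that of \citet{tian}, and the curves along which our statistic varies are those used by \citet{loftus} and \citet{yun}.

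\subsection{Organization}

Section \ref{sec:sqrt} shows how the constraints \eqref{eq:quasi} arise from the square-root LASSO. Section \ref{sec:law} states and proves the theorem, and uses nothing from Section \ref{sec:sqrt}. Section \ref{sec:app} combines the two and records some further consequences of the calculation.

\section{The square-root LASSO}
\label{sec:sqrt}

The description of the selection event in this section is due to \citet{tian}. We derive it in the form needed for Section \ref{sec:app}.

Fix $E$ with $1\le|E|<n$ and $X_E$ of full column rank, and fix signs $z_E\in\{-1,1\}^E$. Put
\[
X_E^\dagger=(X_E^TX_E)^{-1}X_E^T,\qquad P=X_EX_E^\dagger,\qquad a=\lambda(X_E^\dagger)^Tz_E,
\]
so that $d=n-|E|$. We discard the null set $\range(P)$ and write
\[
R(y)=\frac{(I-P)y}{\|(I-P)y\|}.
\]
Let $\hbeta$ have support $E$ and signs $z_E$, and put $c=\|y-X_E\hbeta_E\|>0$ and $q=(y-X_E\hbeta_E)/c$. By the Karush--Kuhn--Tucker conditions, $\hbeta$ solves \eqref{eq:sqrt} exactly when
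\begin{equation}
\label{eq:kkt}
X_E^Tq=\lambda z_E,\qquad \|X_{-E}^Tq\|_\infty\le\lambda .
\end{equation}

\begin{lemma}
\label{lem:solution}
The equality in \eqref{eq:kkt} holds if and only if $\|a\|<1$ and
\begin{equation}
\label{eq:solution}
\hbeta_E=X_E^\dagger\Big(y-\frac{\sqrt d\,\hsigma_P(y)}{\rho}\,a\Big),\qquad \rho=(1-\|a\|^2)^{1/2}.
\end{equation}
In that case $q=a+\rho R(y)$.
\end{lemma}

\begin{proof}
The equality says that $Pq=a$. Since $q$ is a unit vector and $(I-P)q=(I-P)y/c\ne0$, it forces $\|a\|<1$ and $c=\|(I-P)y\|/\rho$. Applying $X_E^\dagger$ to $X_E\hbeta_E=y-cq$ gives \eqref{eq:solution}. Conversely, \eqref{eq:solution} makes $y-X_E\hbeta_E$ a positive multiple of the unit vector $a+\rho R(y)$. That vector is therefore $q$, and $Pq=a$.
\end{proof}

\subsection{A first example}

If $X_E$ has orthonormal columns, then $\|a\|^2=\lambda^2|E|$, and the vector \eqref{eq:solution} has signs $z_E$ exactly when
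\[
\frac{z_jX_j^Ty}{\hsigma_P(y)}>\lambda\Big(\frac{d}{1-\lambda^2|E|}\Big)^{1/2},\qquad j\in E .
\]
Each selected $T$-statistic must thus clear a fixed threshold.

\subsection{Characterization of the selection event}

Let $A$ be the event that \eqref{eq:sqrt} has a solution with support $E$ and signs $z_E$. When the solution is unique, this is the event that $(E,z_E)$ is selected. By Lemma \ref{lem:solution}, $A$ is empty unless $\|a\|<1$, and in that case
\begin{equation}
\label{eq:event}
A=\{Cy<\hsigma_P(y)\,b\}\cap\{\|X_{-E}^T(a+\rho R(y))\|_\infty\le\lambda\},
\end{equation}
where
\begin{equation}
\label{eq:Cb}
C=-\diag(z_E)X_E^\dagger,\qquad b=\frac{\sqrt d}{\rho}\,Ca .
\end{equation}
The first set in \eqref{eq:event} comes from the active variables and has $CP=C$. The second comes from the inactive variables and depends on $y$ only through $R(y)$.

\section{The conditional law}
\label{sec:law}

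\subsection{Inference under quasi-affine constraints}

Now let $P$ be any orthogonal projection on $\real^n$ with $d=\Tr(I-P)\ge1$. Let $C\in\real^{m\times n}$, $b\in\real^m$, $\mu\in\real^n$ and $\sigma>0$, with
\begin{equation}
\label{eq:assume}
CP=C,\qquad P\mu=\mu .
\end{equation}
Write $\M_{(C,b,P)}$ for the law $N(\mu,\sigma^2I)$ conditioned on the event \eqref{eq:quasi}, which is assumed to have positive probability.

The hypothesis is $H_0:\eta^T\mu=\theta$, where $\eta$ is a unit vector with $P\eta=\eta$. With $Q=P-\eta\eta^T$, the test statistic and the nuisance statistics are
\[
\tau=\frac{\eta^Ty-\theta}{\hsigma_P(y)},\qquad V=Qy,\qquad W=(\eta^Ty-\theta)^2+\|(I-P)y\|^2 .
\]
Put $\nu=C\eta$ and $\xi(v)=C(\theta\eta+v)$, and define the truncation set
\begin{equation}
\label{eq:Omega}
\Omega(w,v)=\bigcap_{i=1}^m\Big\{t\in\real:\ t\sqrt w\,\nu_i+\xi_i(v)\sqrt{d+t^2}\le\sqrt w\,b_i\Big\}.
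\end{equation}
Student's law with $d$ degrees of freedom truncated to $\Omega$, written $T_{d|\Omega}$, is the law with density proportional to $(d+t^2)^{-(d+1)/2}\,\one\{t\in\Omega\}$.

\begin{theorem}[Truncated $t$; \citealp{tian}]
\label{thm:main}
If $y\sim\M_{(C,b,P)}$ and $\eta^T\mu=\theta$, then almost surely
\[
\mathcal L\big(\tau\ \big|\ Q(y-\theta\eta),\ \|y-\theta\eta\|^2\big)=T_{d|\Omega(W,V)} .
\]
\end{theorem}

\begin{proof}
Write $y=\theta\eta+v+u\eta+\sqrt d\,r$, with $v\in\range(Q)$, $u\in\real$, and $r$ in the $d$-dimensional space $\range(I-P)$. Then $v=V$ and $\|r\|=\hsigma_P(y)$. Since $\mu=\theta\eta+Q\mu$ and $Cr=0$, the density of $(v,u,r)$ is proportional to
\begin{equation}
\label{eq:before}
\exp\Big\{-\frac{\|v-Q\mu\|^2+u^2+d\|r\|^2}{2\sigma^2}\Big\}\ \one\{u\nu+\xi(v)\le\|r\|\,b\}.
\end{equation}
Substitute $u=t\|r\|$ with $r\ne0$ fixed, and then $r=s/\sqrt{d+t^2}$ with $t$ fixed. These are dilations in dimensions $1$ and $d$, so
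\begin{equation}
\label{eq:jacobian}
\dd u\dd r=\|r\|\dd t\dd r=\|s\|\,(d+t^2)^{-(d+1)/2}\dd t\dd s .
\end{equation}
Here $t=\tau$ and $\|s\|^2=u^2+d\|r\|^2=W$. Multiplying the constraint in \eqref{eq:before} by $\sqrt{d+t^2}$, we find that the density of $(v,s,t)$ is proportional to
\begin{equation}
\label{eq:after}
\underbrace{\|s\|\exp\Big\{-\frac{\|v-Q\mu\|^2+\|s\|^2}{2\sigma^2}\Big\}}_{\text{free of }t}\ (d+t^2)^{-(d+1)/2}\ \one\{t\in\Omega(\|s\|^2,v)\}.
\end{equation}
Hence $\tau$ has law $T_{d|\Omega(W,V)}$ given $(v,s)$; the pairs $(v,s)$ at which the integral over $t$ vanishes carry no probability. This law depends on $(v,s)$ only through $(V,W)$, so it is also the law given $(V,W)$. Finally, $Q(y-\theta\eta)=V$ and $\|y-\theta\eta\|^2=\|V\|^2+W$, so conditioning on $(V,W)$ is the conditioning in the statement.
\end{proof}

\begin{remark}[Shape of the truncation set]
The left side of the $i$th inequality in \eqref{eq:Omega} is convex in $t$ if $\xi_i(v)\ge0$ and concave otherwise. Its solution set is accordingly an interval or the complement of an interval. Each row thus gives at most two intervals, as \citet{tian} note. Removing an interval adds at most one component, so $\Omega(w,v)$ is a union of at most $1+\#\{i:\xi_i(v)<0\}$ intervals.
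\end{remark}

\subsection{Comparison with the original theorem and proof}

Theorem \ref{thm:main} is the statement that the argument of \citet{tian} establishes, with the same conditioning and the same truncation set. We have made the null hypothesis explicit and corrected two misprints.

First, their statement displays the numerator $\eta^Ty-\theta$, while their proof concerns $\tau$. Given $W$ the numerator is bounded, so even without constraints it cannot have Student's law. Its conditional law is the image of $T_{d|\Omega(W,V)}$ under the increasing map $t\mapsto t\sqrt{W/(d+t^2)}$.

Second, their assumption is printed as $CP=P$, while $CP=C$ is what their proof uses and their example satisfies. The printed form would not suffice. Take $n=2$, $P=\diag(1,0)$, $C=I$, $b=(0,-1/2)^T$, $\eta=(1,0)^T$ and $\mu=0$. Then \eqref{eq:quasi} is the negative quadrant, but \eqref{eq:Omega} is empty for $w>0$. Section \ref{sec:extend} gives the correct law for an arbitrary $C$.

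Besides rewriting the constraints, the original proof has three ingredients. Without selection, $\tau$ has Student's law. Without selection, $\tau$ is independent of $(V,W)$. Conditioning on selection then turns that independence into a truncation. The Jacobian \eqref{eq:jacobian} replaces all three, and the proof involves no $\chi^2$ law, completeness, polar coordinates or measure on a sphere. The first two ingredients now follow as a special case, since with no constraints \eqref{eq:after} is a product density.

\section{Applications}
\label{sec:app}

Any factor of \eqref{eq:after} that is free of $t$ cancels from the conditional law. We use this to return to the square-root LASSO, and then to relax the assumptions of Theorem \ref{thm:main}.

\subsection{Exact tests after the square-root LASSO}

Take $P$, $C$, $b$ and $A$ from Section \ref{sec:sqrt}. For $j\in E$ let $h=(X_E^\dagger)^Te_j$ and $\eta=h/\|h\|$, so that $\eta^T\mu=\beta_j/\|h\|$ in the model \eqref{eq:model}. Let $F_{d|\Omega}$ be the distribution function of $T_{d|\Omega}$.

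\begin{corollary}
\label{cor:lasso}
Suppose that \eqref{eq:model} holds, that $A$ has positive probability, and that $\theta=\beta_j/\|h\|$. Given $A$ and $(V,W)$, the statistic $\tau$ has law $T_{d|\Omega(W,V)}$. Given $A$, the variable $F_{d|\Omega(W,V)}(\tau)$ is uniform on $(0,1)$.
\end{corollary}

\begin{proof}
Each row of $C$ in \eqref{eq:Cb} is a nonzero vector in $\range(P)$. For fixed $(I-P)y$, equality in that row confines $Py$ to a hyperplane, so the strict inequalities in \eqref{eq:event} agree with \eqref{eq:quasi} up to a null set. Since $R(y)=s/\|s\|$, the inactive constraints multiply \eqref{eq:after} by an indicator that is free of $t$. This proves the first claim. The second is the probability integral transform for a continuous law, averaged over $(V,W)$.
\end{proof}

In particular, the values $\theta\|h\|$ for which this variable lies in $[\alpha/2,1-\alpha/2]$ form a confidence set for $\beta_j$ with coverage exactly $1-\alpha$ given $A$.

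\subsection{Other errors, constraints and hypotheses}
\label{sec:extend}

Suppose that before selection $y$ has a density $f(\|y-\mu\|^2)$. The exponential in \eqref{eq:after} becomes $f(\|v-Q\mu\|^2+\|s\|^2)$, which is still free of $t$. Theorem \ref{thm:main} and Corollary \ref{cor:lasso} therefore hold for every spherically symmetric error density. Without selection this robustness is classical; see \citet{efron}.

Suppose next that we drop the assumption $CP=C$. Then $Cy$ has the extra term $\sqrt d\,Cr=\|r\|\sqrt d\,CR(y)$, and $R(y)=s/\|s\|$ is free of $t$. Given $(V,W,R(y))$, the law of $\tau$ is thus $T_{d|\Omega(W,V)}$ with $b$ replaced by $b-\sqrt d\,CR(y)$ in \eqref{eq:Omega}.

Finally, return to \eqref{eq:assume} and let $\eta$ be an $n\times k$ matrix with orthonormal columns in $\range(P)$, so that $\theta$, $u$ and $t$ lie in $\real^k$. Read squares as squared norms. The first dilation now acts in dimension $k$, and the Jacobian \eqref{eq:jacobian} becomes $\|s\|^k(d+\|t\|^2)^{-(d+k)/2}$. Given $(V,W)$, the vector $\tau$ therefore has the $k$-variate Student law with $d$ degrees of freedom, truncated to
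\[
\Big\{t\in\real^k:\ \sqrt W\,C\eta\,t+\xi(V)\sqrt{d+\|t\|^2}\le\sqrt W\,b\Big\}.
\]
Here $\|\tau\|^2/k$ is the $F$-statistic for a group of variables, as studied by \citet{loftus}.

\end{document}
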